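\documentclass[11pt,fleqn]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\person}[1]{\textsc{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Visibility and Computable Points\\ in Star-Shaped Co-R.E.\ Closed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A co-r.e.\ closed set with just one element has no way of hiding it:
that element is computable. Larger sets may avoid all computable points.
Le~Roux and Ziegler have shown, however, that star-shaped sets in the
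plane cannot.

We prove their theorem by reducing it, in a single step, to the case of
one element. The reduction makes no use of planar topology. Combined with
a rank argument, it extends the theorem to every finite dimension.
\end{abstract}

\section{Introduction} \label{s:Intro}
A closed Euclidean set can be described to a machine by listing regions
which it avoids. As regions we use \emph{boxes}, meaning throughout
products of compact intervals $[p,q]$ with rational $p\leq q$.

\begin{definition} \label{d:Main}
A closed set $A\subseteq\IR^d$ is \emph{co-r.e.}\ if some Turing machine
lists boxes whose interiors have union $\IR^d\setminus A$.
A point $\vec x\in\IR^d$ is \emph{computable} if some Turing machine,
on input $n\in\IN$, prints a rational vector within distance $2^{-n}$
of $\vec x$.

A set $A\subseteq\IR^d$ is \emph{star-shaped}, with \emph{star-point}
$\vec c\in A$, if it contains the segment $[\vec c,\vec a]$
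for each $\vec a\in A$.
\end{definition}
\noindent
Listing rational balls, or approximating the distance function from
below, gives the same co-r.e.\ sets \cite[\textsc{Section~5.1}]{Weihrauch}.

\subsection{The Theorem of Le Roux and Ziegler} \label{s:LZ}
It has long been known that a non-empty co-r.e.\ closed subset of $[0,1]$
can miss every computable real \cite{Kreisel,Zaslavski}.
\person{Le~Roux} and \person{Ziegler} looked for geometric conditions
which prevent this. They showed that convexity is one, in any dimension,
and went on to establish \cite[\textsc{Section~5.1}]{LZ} the following

\begin{theorem} \label{t:Plane}
Every non-empty star-shaped co-r.e.\ closed subset of $\IR^2$
has a computable element.
\end{theorem}
\noindent
Their proof shows the set of star-points to be convex and distinguishes
cases by its dimension. If there is only one star-point, it looks for an
isolated point of $A$ on the boundary of a small square. Failing that, it
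selects two non-adjacent connected components of the complement of $A$
in the square, enumerates them effectively, and locates the star-point
by a trigonometric estimate.

The proof in Section~\ref{s:Plane} needs none of these steps. It picks two
small boxes lying in independent directions from a star-point $\vec c$.
Unless $A$ contains a triangle, $\vec c$ is the only point joined to both
boxes by segments within $A$; and being so joined is a co-r.e.\ condition.
Replacing segments by simplices, Section~\ref{s:Space} then obtains
the stronger

\begin{theorem} \label{t:Space}
For every $d\in\IN$, every non-empty star-shaped co-r.e.\ closed subset
of $\IR^d$ has a computable element.
\end{theorem}
\noindent
Neither theorem assumes boundedness, and we use no result of \cite{LZ}.
Like the original, our proofs are non-uniform: finitely many rational
numbers depending on $A$ are built into the machine.

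\section{Operations on Co-R.E.\ Closed Sets} \label{s:Operations}
All the computability theory we need is textbook material, compare
\cite[\textsc{Sections~5.1, 5.2, 6.2}]{Weihrauch}.
We include a proof so that nothing is hidden in the following

\begin{fact} \label{f:Basic}
\begin{enumerate}
\item[a)] Boxes are co-r.e. Co-r.e.\ closed sets remain so under finite
  intersections, under intersections of uniformly co-r.e.\ sequences,
  and under preimages by polynomial maps with rational coefficients.
\item[b)] If $Q$ is a box and $K\subseteq\IR^d\times Q$ is co-r.e.\ closed,
  then so is the projection of $K$ to $\IR^d$.
\item[c)] If $K=\{\vec x\}$ is co-r.e., then $\vec x$ is computable.
\end{enumerate}
\end{fact}
\begin{proof}
In a), the claim on boxes is clear. For intersections, merge the lists.
For preimages, list each box whose image is confined by interval
arithmetic to the interior of a listed box.

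For b) and c), note that ``$K\cap R=\emptyset$'' is semi-decidable for
boxes $R$. Indeed, by compactness it holds exactly when $R$ can be cut
into finitely many boxes, each lying in the interior of a box listed for $K$.
In b) the projection is closed because $Q$ is compact, and we list all
$R$ with $K\cap(R\times Q)=\emptyset$.
In c), cut a fixed box around $\vec x$ into boxes of diameter at most
$2^{-n-1}$, and discard those found to miss $K$ until the union of the
others has diameter at most $2^{-n}$. This happens at the latest when
all remaining boxes contain $\vec x$. Print a corner of a remaining box.
\end{proof}

\subsection{Points which See a Box} \label{s:See}
Write $\conv$ and $\aff$ for the convex and the affine hull.

\begin{definition} \label{d:See}
For $A\subseteq\IR^d$, $k\geq1$, and a box $Q\subseteq(\IR^d)^k$, let
\[ A_Q \;:=\; \big\{\vec x\in\IR^d \;\big|\;
   \exists\,\tau=(\vec t_1,\ldots,\vec t_k)\in Q:\;
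   \conv(\vec x,\tau)\subseteq A\big\} \;\subseteq\; A \enspace . \]
\end{definition}
\noindent
The planar theorem needs only $k=1$. There $A_Q$ consists of the points
which `see' some point of $Q$ along a segment in $A$.

\begin{lemma} \label{l:See}
If $A$ is co-r.e.\ closed, then so is $A_Q$.
\end{lemma}
\begin{proof}
As $A$ is closed, $\conv(\vec x,\tau)\subseteq A$ holds exactly when every
convex combination of $\vec x,\vec t_1,\ldots,\vec t_k$ with rational
weights lies in $A$. So the pairs $(\vec x,\tau)\in\IR^d\times Q$ with
this property form a co-r.e.\ closed set by Fact~\ref{f:Basic}a), whose
proof is uniform in the weights. Now apply Fact~\ref{f:Basic}b).
\end{proof}

\section{Cutting Out Computable Points} \label{s:Points}
Call a set $A\subseteq\IR^d$ \emph{solid} if it has non-empty interior
relative to $\aff A$. Every non-empty convex set is solid, since it
contains the simplex spanned by a maximal affinely independent subset.
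The convex case of \cite{LZ} is therefore included in the following

\begin{lemma} \label{l:Solid}
Every solid co-r.e.\ closed set $A\subseteq\IR^d$ has a computable element.
\end{lemma}
\begin{proof}
Let $n:=\dim\aff A$. The projection $\pi$ onto a suitable choice of $n$
coordinates maps $\aff A$ homeomorphically onto $\IR^n$. Thus $\pi[A]$ has
non-empty interior and contains some $\vec q\in\IQ^n$. The set
$A\cap\pi^{-1}(\vec q)$ is a co-r.e.\ singleton, and
Fact~\ref{f:Basic}c) applies.
\end{proof}

\subsection{Star-Shaped Sets in the Plane} \label{s:Plane}
Star shape enters through one remark. If $\vec c$ is a star-point of $A$
and $X\neq\emptyset$, then
\begin{equation} \label{e:Cone}
\conv(X)\subseteq A \quad\Longrightarrow\quad \conv(\vec c,X)\subseteq A \enspace ,
\end{equation}
because the latter hull is the union of the segments from $\vec c$
to the points of the former.

\begin{proof}[Proof (Theorem~\ref{t:Plane})]
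Let $A$ be the set and $\vec c$ a star-point. By Lemma~\ref{l:Solid} we may
suppose that $A$ is not solid. Then $A$ contains no non-degenerate triangle.
Nor does $A$ lie on a line, for it would then be convex.
So there are $\vec a,\vec b\in A$ with $\det(\vec a-\vec c,\vec b-\vec c)\neq0$.
By continuity there are boxes $P\ni\vec a$ and $Q\ni\vec b$ with
\[ \det(\vec p-\vec c,\;\vec q-\vec c)\;\neq\;0
   \qquad\text{for all }\vec p\in P,\ \vec q\in Q \enspace . \]
We claim that $A_P\cap A_Q=\{\vec c\}$. The point $\vec c$ belongs to both
sets since it sees $\vec a$ and $\vec b$. Conversely, suppose $\vec x$ sees
$\vec p\in P$ and $\vec q\in Q$. By (\ref{e:Cone}) the triangles
$\conv(\vec c,\vec x,\vec p)$ and $\conv(\vec c,\vec x,\vec q)$ lie in $A$,
so both are degenerate. Hence $\vec x-\vec c$ is a multiple of each of the
independent vectors $\vec p-\vec c$ and $\vec q-\vec c$, which forces
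$\vec x=\vec c$.

Thus $\{\vec c\}$ is co-r.e.\ by Lemma~\ref{l:See}, and $\vec c$ is computable.
\end{proof}
\noindent
The machine is told only $P$ and $Q$. It never has to find a segment in $A$.

\subsection{Higher Dimensions} \label{s:Space}
In $\IR^3$, think of a book with a Cantor set of pages. The pages need not
determine a star-point, but they do determine the spine, which is a
star-shaped set of smaller dimension. This suggests an induction.

\begin{proof}[Proof (Theorem~\ref{t:Space})]
Let $A$ be the set and $\vec c$ a star-point. We use induction on
$n:=\dim\aff A$. Lemma~\ref{l:Solid} settles solid $A$, and in particular
$n=0$. So suppose $A$ is not solid. It suffices to find a star-shaped
co-r.e.\ closed set $B\subseteq A$ with $\dim\aff B<n$.

For $\tau=(\vec t_1,\ldots,\vec t_k)$ let $M(\tau)$ be the matrix with columns
$\vec t_i-\vec c$, and let $V(\tau)$ be its column space. Call $\tau$ a
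\emph{$k$-frame} if $\conv(\tau)\subseteq A$ and $\dim V(\tau)=k$.
Fix the largest $k$ for which a $k$-frame exists. We have $k\geq1$ since
$A\neq\{\vec c\}$. We have $k<n$ since $V(\tau)\subseteq\aff A-\vec c$
for every frame, and an $n$-frame would make $A$ solid by (\ref{e:Cone}).

Let $L$ be the intersection of the spaces $V(\tau)$ over \emph{all}
$k$-frames $\tau$. As the dimension is finite, there are $k$-frames
$\sigma_1,\ldots,\sigma_m$ with $L=V(\sigma_1)\cap\ldots\cap V(\sigma_m)$.
Choose boxes $Q_j\ni\sigma_j$ so small that all choices of
$\tau_j\in Q_j$ ($1\leq j\leq m$) satisfy
\begin{equation} \label{e:Rank}
\dim V(\tau_j)=k \quad\text{for each } j,
\qquad \dim\big(V(\tau_1)\cap\ldots\cap V(\tau_m)\big)\;\leq\;\dim L \enspace .
\end{equation}
This is possible because a sufficiently small perturbation cannot lower
the rank of a matrix. For the first condition, apply this to the matrices
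$M(\sigma_j)$. For the second, apply it to the matrix of the linear system
$M(\tau_1)\vec\lambda_1=\ldots=M(\tau_m)\vec\lambda_m$ in the unknowns
$\vec\lambda_j\in\IR^k$, at $\tau_j=\sigma_j$: as long as all $M(\tau_j)$
are injective, its solution space is isomorphic to $\bigcap_jV(\tau_j)$.

Now let $B:=A_{Q_1}\cap\ldots\cap A_{Q_m}\subseteq A$, which is
co-r.e.\ closed by Lemma~\ref{l:See}. By (\ref{e:Cone}) the $\sigma_j$
witness $\vec c\in B$. Consider any $\vec x\in B$, with witnesses
$\tau_j\in Q_j$, so that $\conv(\vec x,\tau_j)\subseteq A$ for each $j$.
\begin{itemize}
\item By (\ref{e:Cone}) also $\conv(\vec c,\vec x,\tau_j)\subseteq A$.
  So the same witnesses serve for every point of $[\vec c,\vec x]$.
  Hence $B$ is star-shaped.
\item Each $\tau_j$ is a $k$-frame by (\ref{e:Rank}). Therefore
  $\bigcap_jV(\tau_j)$ contains $L$ and, by (\ref{e:Rank}) again, equals $L$.
  Moreover $\vec x-\vec c\in V(\tau_j)$, since otherwise $(\vec x,\tau_j)$
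  would be a $(k+1)$-frame. Hence $B\subseteq\vec c+L$.
\end{itemize}
Thus $\dim\aff B\leq\dim L\leq k<n$, as required.
\end{proof}

\subsection{Related Work} \label{s:Related}
Two of our ingredients already appear in \cite[\textsc{Section~5}]{LZ}.
The convex case is proved there by projecting and fixing one coordinate
after another; Lemma~\ref{l:Solid} fixes them all at once. The
observation that a set without interior has no room for a triangle is
used there to handle a segment of star-points. What we add is the use of
the sets $A_Q$. They take the place of the set of all star-points,
which need not be co-r.e.\ according to a communication of \person{Miller}
reported in \cite{LZ}. We know of no other earlier proof of
Theorem~\ref{t:Plane}, and of none of Theorem~\ref{t:Space} for $d\geq3$.

The space $L$ is modelled on the classical description of the star-points
as the intersection of all maximal convex subsets \cite{Toranzos}.
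Combining Fact~\ref{f:Basic}b) with c) is an instance of a familiar
principle: a uniquely determined value stays computable when its computation
involves a guess from an effectively compact set; see
\cite[\textsc{Theorem~5.1}]{BBP}. The uniform problem of finding a point
in a convex set is studied in \cite{LP}.

Star shape cannot be relaxed to contractibility. Answering a question from
\cite{LZ}, \person{Kihara} has constructed a contractible compact
co-r.e.\ subset of the plane without computable points \cite{Kihara}.
Nor can one ask for a second computable point, in view of the following

\begin{example} \label{x:Fan}
Take a non-empty co-r.e.\ closed $S\subseteq[0,1]$ which misses all
computable reals, and form the fan $F:=\{(sy,y):s\in S,\ 0\leq y\leq1\}$.
It is star-shaped. It is co-r.e.\ closed by Fact~\ref{f:Basic}, being a
projection of $\{(x,y,s)\in\IR\times[0,1]\times S:x=sy\}$.
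A computable $(x,y)\in F$ with $y>0$ would yield the computable
number $x/y\in S$. So the origin is the only computable point of $F$.
\qed
\end{example}

\end{document}
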